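# Total positivity and birational braid relations

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** In [L94] Lusztig attached to a split semisimple group two non-negative monoids, one in the group and one in a maximal unipotent subgroup. In [L19, 2.9(d), 2.10(f), 2.13] he presents them by generators and subtraction-free relations. These relations define monoids $\mathfrak U(K),\mathfrak G(K)$ over a semifield $K$, and his theorem states that the monoids are disjoint unions of cells, parametrized by means of reduced words. The theorem is extended to Kac–Moody types in [L18], and to all symmetrizable Cartan matrices and all semifields in [BH]. In these papers the braid relations are always those of a Chevalley group of rank two.

Here the Coxeter group is arbitrary and the braid relations are treated as unknown. We prove the theorem on $\mathfrak U(K)$ for a larger family of relations, with a free parameter on each edge with finite label. We then prove that it holds for no other birational relations. For $\mathfrak G(K)$ only Lusztig's relations remain.

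**0.2.** Let $W$ be a Coxeter group with a finite set of generators $s_i$ $(i\in I)$, and let $m_{ij}$ be the order of $s_is_j$. Let $|w|$ be the length of $w$ and $\mathcal O_w$ its set of reduced words. For $J\subset I$ let $W_J$ be the parabolic subgroup, and let $w_J$ be its longest element when $W_J$ is finite.

Let $K$ be a semifield. A *braid system* $R$ is a family of bijections $R_{ij}:K^{m_{ij}}\to K^{m_{ij}}$, given for $i\ne j$ with $m_{ij}<\infty$, such that $R_{ji}=R_{ij}^{-1}$. Let $\mathfrak U$ be the monoid with generators $x_i(a)$ $(i\in I,a\in K)$ and relations
$$x_i(a)x_i(b)=x_i(a+b),$$
$$x_i(a_1)x_j(a_2)x_i(a_3)\cdots=x_j(b_1)x_i(b_2)x_j(b_3)\cdots\quad\text{for }(b_1,b_2,\dots)=R_{ij}(a_1,a_2,\dots).$$
For a word $\mathbf i=(i_1,\dots,i_l)$ put $\pi_{\mathbf i}(a)=x_{i_1}(a_1)\cdots x_{i_l}(a_l)$. We call $R$ *cellular* if $\pi_{\mathbf i}:K^l\to\mathfrak U$ is injective for every reduced word $\mathbf i$. This is the conclusion of Lusztig's theorem on $\mathfrak U(K)$.

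We write $K\subset\mathbf k$ to mean that $K$ is a subsemifield of $\mathbf k-\{0\}$, where $\mathbf k$ is a field of characteristic zero. In this case we call $R$ *birational* if, for every ordered pair $(i,j)$, the map $R_{ij}$ is given by rational functions over $\mathbf k$ which are regular at all points of $K^{m_{ij}}$. The bi-admissible maps of [L19, 1.2] have this property.

**0.3.** For $m=3,4,6$ put $n=1,2,3$ respectively. In §2 we define maps $R_m^\tau$ in $m$ variables, depending on a parameter $\tau$. The first two are
$$R_3^\tau(a,b,c)=(bc/D,\ D,\ ab/D),\qquad D=a+c+\tau abc,$$
$$R_4^\tau(a,b,c,d)=(bc^2d/E,\ E/A,\ A^2/E,\ abc/A),$$
where $A=ab+ad+cd+2\tau abcd$ and $E=a^2b+(a+c)^2d+2\tau abcd(a+c)$. For $\tau=0$ we obtain the maps of [L19, 2.4].

We call $R$ *standard* if the following conditions hold.

- Every $m_{ij}$ with $i\ne j$ is $2,3,4,6$ or $\infty$.
- If $m_{ij}=2$, then $R_{ij}(a,b)=(b,a)$.
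- If $m=m_{ij}\in\{3,4,6\}$, then one of $R_{ij},R_{ji}$ is $R_m^\tau$ for some $\tau=\tau_{ij}$.

No condition relates the choices made on different edges. Our results are as follows.

(a) *Over any semifield $K$, a standard system with parameters in $K\cup\{0\}$ is cellular. The changes of reduced word and the multiplication of $\mathfrak U$ are subtraction-free in the coordinates and the nonzero parameters.*

(b) *Let $W$ be any Coxeter group, let $K\subset\mathbf k$, and let $R$ be a birational braid system. Then $R$ is cellular if and only if it is standard, with parameters in $\mathbf k$. The parameters are unique. For $K=\mathbf R_{>0}\subset\mathbf R$, the parameters which occur are exactly those with all $\tau_{ij}\ge0$.*

(c) *Let $R$ be cellular as in (b), with $W$ finite. Then $\mathfrak U$ is a submonoid of $G(\mathbf k)$ for an algebraic group $G$ of dimension $|w_I|$. The Lie algebra of $G$ has generators $e_i$ and the following defining relations: $[e_i,e_j]=0$ if $m_{ij}=2$, and*
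$$(\operatorname{ad}e_j)^2e_i=-2n\tau e_j,\qquad(\operatorname{ad}e_i)^{n+1}e_j=-2\delta_{n,1}\tau e_i\qquad\text{if }R_{ij}=R_m^\tau.\tag{$*$}$$

(d) *Let $K\subset\mathbf k$. Define $\mathfrak G$ by Lusztig's relations, using any integer matrix $(c_{ij})$ with $c_{ii}=2$ and any birational braid system. Then $\mathfrak G$ is triangular (see 6.1) if and only if the following holds whenever $i\ne j$ and $m_{ij}<\infty$: the entries $c_{ij},c_{ji}$ define a Cartan matrix with Weyl group of order $2m_{ij}$, and $R_{ij}$ is Lusztig's map for that matrix.*

By (b), applied to $\mathbf Q_{>0}$ and $\mathbf R_{>0}$, the bi-admissible formulas which are cellular over every semifield are the standard ones with $\tau_{ij}\in\mathbf Q_{\ge0}$. Lusztig's are the homogeneous ones among them (see 2.4). In (b) it is not enough that one of $R_{ij},R_{ji}$ be rational (see 5.5). We prove no converse for maps given only on the tropical semifield.

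**0.4.** Several ingredients of (a) and (c) are known. The map $R_3^\tau$ is the star–triangle transformation, a solution of the tetrahedron equation [KKS]. Lam and Pylyavskyy [LP] proved the cell decomposition over $\mathbf R_{>0}$ in type $A$, found $R_4^\tau$, and introduced the "electrical" relations $(*)$. Yoneyama [Y] obtained a rank three identity for $R_4^\tau$ by folding. The dimensions of electrical Lie algebras are determined in [S], [BGG]. Our reduction to rank three follows Tits's argument on galleries [R, Ch. 2], and our folding follows [L19, 2.3]. The idea of recovering a group from birational charts appears in [L18, §4].

The main new point is the converse in (b). It is analogous to the theorem of Feit and Higman [FH], and to the characterization of flag varieties in [OSWW], where Cartan integers also arise as intersection numbers. In our setting no building or projective variety is given, so the necessary complete curves have to be constructed.

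## Contents

1. Braid systems.
2. The standard systems.
3. The group of a birational system.
4. Groups generated by two additive subgroups.
5. The classification.
6. The monoid $\mathfrak G$.

## 1. Braid systems

**1.1.** A *move* on a word is a braid move or the replacement of two adjacent letters $i,i$ by $i$. Through the relations in 0.2, each move induces a map on parameters. Any word can be brought by moves to a reduced word. The element of $W$ so obtained, its Demazure product, depends only on the original word, and any two of its reduced words are joined by braid moves. Hence, as in [L19, 2.9, 2.11],
$$\mathfrak U=\bigsqcup_{w\in W}\mathfrak U_w,$$
where $\mathfrak U_w$ is the image of $\pi_{\mathbf i}$ for any $\mathbf i\in\mathcal O_w$. We show:

(a) *$R$ is cellular if and only if any two sequences of moves from the same word to the same reduced word induce the same map on parameters.*

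The condition is clearly necessary. Assume that it holds, and choose $\mathbf i_w\in\mathcal O_w$ for each $w$. A word with parameters then reduces to a well defined $\mathbf i_w$ with parameters. The result is unchanged if we first apply a move. It therefore defines a map on $\mathfrak U$ which is left inverse to each $\pi_{\mathbf i_w}$. This proves (a).

If $R$ is cellular, so is its restriction to any $J\subset I$. Moreover:

(b) *If $W$ is finite and $\pi_{\mathbf i}$ is injective for one $\mathbf i\in\mathcal O_{w_I}$, then $R$ is cellular.*

Indeed, braid moves are bijective on parameters, and every reduced word is an initial segment of a word in $\mathcal O_{w_I}$.

**1.2.** We show:

(a) *Assume that the restriction of $R$ to $J$ is cellular whenever $\sharp J\le3$ and $W_J$ is finite. Then $R$ is cellular.*

We first prove, by induction on $|w|$, that a closed chain of braid moves in $\mathcal O_w$ induces the identity on parameters. Let $D=\{i;\ |ws_i|<|w|\}$. For $i\in D$, the words in $\mathcal O_w$ ending in $i$ are joined by moves which do not involve the last letter. By induction, these moves identify the corresponding copies of $K^{|w|}$ with a single set $X^i$.

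Let $i\ne j$ be in $D$. The moves which change the last letter from $i$ to $j$ are
$$\mathbf u(\dots,j,i)\mapsto\mathbf u(\dots,i,j),\qquad\mathbf u\in\mathcal O_{ww_{\{i,j\}}}.$$
They commute with the moves inside $\mathbf u$, so they all define the same bijection $r_{ji}:X^i\to X^j$. We have $r_{ij}=r_{ji}^{-1}$.

If $J=\{i,j,k\}\subset D$, then $W_J$ is finite. The composition $r_{ik}r_{kj}r_{ji}$ can be computed on words $\mathbf u\mathbf v$ with $\mathbf u\in\mathcal O_{ww_J}$ fixed and $\mathbf v\in\mathcal O_{w_J}$. It is the identity by our assumption on $J$. Hence every closed composition of the $r_{ji}$ is the identity, and the induction is complete.

Thus the copies of $K^{|w|}$ indexed by $\mathcal O_w$ are identified with one set $X_w$. Let $x_i(a)$ act on the right on $\bigsqcup_wX_w$ as follows. If $|ws_i|>|w|$, it appends the letter $i$ with parameter $a$. Otherwise it adds $a$ to the last parameter of a word ending in $i$.

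Let $\sharp J\le2$ with $W_J$ finite, and let $w$ be minimal in $wW_J$. By our assumption, concatenation identifies $\bigsqcup_{y\in W_J}X_{wy}$ with the product of $X_w$ and the monoid attached to $J$. The generators indexed by $J$ act by right multiplication on the second factor. Hence all defining relations hold, and $\mathfrak U$ acts. Applying $\pi_{\mathbf i}(a)$ to the point $X_1$ recovers $a$ when $\mathbf i$ is reduced. This proves (a).

## 2. The standard systems

**2.1.** In a formula over a semifield, terms containing a parameter equal to $0$ are omitted. An identity between subtraction-free rational expressions which holds for positive real values holds in every semifield [BFZ, Lemma 2.1.6]. For example, $R_3^\tau$ is an involution over every semifield, since $(a',b',c')=R_3^\tau(a,b,c)$ satisfies
$$b'=a+c+\tau abc,\quad b=a'+c'+\tau a'b'c',\quad a'b'=bc,\quad b'c'=ab.\tag a$$
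We show:

(b) *A standard system of type $A_r$ with parameters in $K\cup\{0\}$ is cellular.*

By 1.1(a) and the principle just stated, we may take $K=\mathbf R_{>0}$. Let $v_1,\dots,v_{r+1}$ be the basis of $\mathbf R^{r+1}$ and let $E_{p,q}$ be the matrix units. Put
$$E_i=E_{i,i+1}+\tau_{i-1,i}E_{i,i-1},$$
where the second term is absent for $i=1$. Then $E_iE_j=0$ unless $|i-j|=1$, and in that case $E_iE_jE_i=\tau_{ij}E_i$. For adjacent $i,j$ it follows that
$$(1+aE_i)(1+bE_j)(1+cE_i)=1+(a+c+\tau_{ij}abc)E_i+bE_j+abE_iE_j+bcE_jE_i.$$
By (a), $x_i(a)\mapsto1+aE_i$ is a representation of $\mathfrak U$.

Take the reduced word $\mathbf i=(1,\dots,r)(1,\dots,r-1)\cdots(1)$. The matrix of $\pi_{\mathbf i}(a)$ sends $v_{r+1}$ to
$$v_{r+1}+a_rv_r+a_{r-1}a_rv_{r-1}+\dots+a_1\cdots a_rv_1.$$
This determines $a_1,\dots,a_r$. We cancel the first $r$ factors, apply the remaining product to $v_r$, and continue. Thus $\pi_{\mathbf i}$ is injective, and (b) follows from 1.1(b).

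For a disjoint union of Coxeter graphs, the monoid of a standard system is the direct product of the monoids of the parts. Hence, by 1.2(a), statement 0.3(a) holds when all $m_{ij}\le3$.

**2.2.** Let $(m,n)$ be $(3,1)$, $(4,2)$ or $(6,3)$. Consider the graph with vertices $0,1,\dots,n$ in which $0$ is joined to each of the others. Its type is $A_2$, $A_3$ or $D_4$. Give every edge the parameter $\tau$, and denote the generators of the monoid by $\dot x_p(a)$. Put
$$x_i(a)=\dot x_1(a)\cdots\dot x_n(a),\qquad x_j(b)=\dot x_0(b).\tag a$$
The two alternating words of length $m$ in $i,j$ expand to reduced words of the longest element.

The permutations of $1,\dots,n$ act on the monoid. For either expanded word, they act on the coordinates by permuting them within each block. Hence the products $x_i(a_1)x_j(a_2)\cdots$ with $m$ factors parametrize bijectively the fixed points in the largest cell. So do the products $x_j(b_1)x_i(b_2)\cdots$.

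We define $R_m^\tau$ to be the resulting bijection $a\mapsto b$. It is computed by repeating coordinates, applying a fixed sequence of braid moves of lengths $2$ and $3$, and deleting the repetitions. Thus it is subtraction-free, and so is its inverse. For $m=4$ this gives the formula in 0.3. For $\tau=0$ it is the construction of [L19, 2.3].

**2.3.** We prove 0.3(a). By 1.2(a) and the remark on disjoint unions, only the Coxeter types $B_2$, $G_2$ and $B_3$ remain. In type $B_3$ there are two choices on the edge labelled $4$.

These four systems are obtained from $A_3$, from $D_4$ with its symmetry of order $3$, and from $A_5$ and $D_4$ with a symmetry of order $2$. We give each edge of the unfolded graph the parameter of its orbit. By 2.2, sending $x_i(a)$ to the product of the $\dot x_p(a)$ over the orbit $i$ respects the relations. Reduced words expand to reduced words. Hence the maps $\pi_{\mathbf i}$ are injective by 2.1.

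Changes of reduced word and multiplication are compositions of moves, so they are subtraction-free. This completes the proof.

**2.4.** The following rule is immediate for $m=3$, and it passes to $m=4,6$ by 2.2.

(a) *Replacing each $x_i(a)$ by $x_i(\lambda_ia)$ changes the relations with parameters $\tau_{ij}$ into those with parameters $\lambda_i\lambda_j\tau_{ij}$.*

This is an identity of rational maps. It shows that $R_m^\tau$ is a well defined birational map for every $\tau$ in a field of characteristic zero, obtained by rescaling from $R_m^0$ or $R_m^1$. It also gives

(b) $R_m^\tau(sa)=sR_m^{s^2\tau}(a)$.

Once $\tau$ is known to be determined by $R_m^\tau$ (see 5.2), it follows that this map is homogeneous only for $\tau=0$.

We can now prove the "if" part of 0.3(b). By 1.2(a) we may assume that $W$ is finite, so that its graph is a forest. Rescaling by elements of $\mathbf k^*$ makes every parameter $0$ or $1$. The identities of 1.1(a) then hold on positive rational points, hence as identities between compositions of dominant rational maps. After undoing the rescaling, they hold on $K$-points, because every step is regular there.

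## 3. The group of a birational system

**3.1.** We use the following theorem of Weil [W]. Let $X$ be a smooth, geometrically irreducible variety over $\mathbf k$. Let $\mu:X\times X\dashrightarrow X$ be an associative rational map such that $(a,b)\mapsto(a,\mu(a,b))$ and $(a,b)\mapsto(\mu(a,b),b)$ are birational. Then there are a connected algebraic group $G$ over $\mathbf k$ and a birational map $\iota:X\dashrightarrow G$ which transforms $\mu$ into the group law. We also use that a rational homomorphism of connected algebraic groups is everywhere defined.

**3.2.** Let $K\subset\mathbf k$, let $W$ be finite with $\nu=|w_I|$, and let $R$ be birational and cellular. We show:

(a) *There are a connected algebraic group $G$ over $\mathbf k$ and homomorphisms $x_i:\mathbf G_a\to G$ satisfying the relations of $\mathfrak U$. For $\mathbf i\in\mathcal O_{w_I}$, the product map $\pi_{\mathbf i}:\mathbf A^\nu\to G$ is an open immersion on a Zariski neighbourhood of $K^\nu$. The homomorphism $\mathfrak U\to G(\mathbf k)$ is injective.*

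Use $\mathbf i$ to identify $\mathfrak U_{w_I}$ with $K^\nu$, a Zariski dense subset of $\mathbf A^\nu$. Changes of reduced word are birational, and they are local isomorphisms at the points of $K^\nu$. Left or right multiplication by $x_i(t)$ is a translation in the coordinates of a suitable word.

The product $\mu(a,b)$ in $\mathfrak U_{w_I}$ is obtained from $b$ by $\nu$ such left multiplications. It is also obtained from $a$ by $\nu$ right multiplications. Hence $\mu$ satisfies the hypotheses of 3.1, and we obtain $G$ and $\iota$.

Let $\phi_i^t$ be the rational map given by left multiplication by $x_i(t)$. Since $\phi_i^t(\mu(a,b))=\mu(\phi_i^t(a),b)$, the element $\iota(\phi_i^t(a))\iota(a)^{-1}$ is independent of $a$. It defines a homomorphism $x_i:\mathbf G_a\to G$, and these homomorphisms satisfy the relations of $\mathfrak U$. From $\iota(a)\iota(b)=\pi_{\mathbf i}(a)\iota(b)$ we get $\iota=\pi_{\mathbf i}$.

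Let $a\in K^\nu$. Since $\mu(a,\cdot)$ is birational, we can choose $b\in K^\nu$ such that $\pi_{\mathbf i}$ is a local isomorphism at $\mu(a,b)$. The map $\mu(\cdot,b)$ is a local isomorphism at $a$, and
$$\pi_{\mathbf i}(a')=\pi_{\mathbf i}(\mu(a',b))\,\pi_{\mathbf i}(b)^{-1}.$$
So the birational morphism $\pi_{\mathbf i}$ is a local isomorphism at $a$. This proves the second assertion.

If $|ws_i|>|w|$, we have $\mathfrak U_w\sqcup\mathfrak U_{ws_i}=\mathfrak U_w\times(K\cup\{0\})$, and right multiplication by $x_i(t)$ adds $t$ to the last coordinate. Thus right multiplications in $\mathfrak U$ are injective. Suppose that $u,u'$ have the same image in $G$, and take $p\in\mathfrak U_{w_I}$. The second assertion gives $up=u'p$, so $u=u'$. This proves (a).

## 4. Groups generated by two additive subgroups

**4.1.** In this section the ground field $\Omega$ is uncountable, algebraically closed and of characteristic zero. Let $m\ge2$. An *$m$-triple* $(G,x_1,x_2)$ consists of a connected algebraic group and two homomorphisms $\mathbf G_a\to G$ such that $\pi_{\mathbf i}:\mathbf A^m\to G$ is birational for both alternating words $\mathbf i$ of length $m$. Its *transition map* is $\pi_{(2,1,\dots)}^{-1}\pi_{(1,2,\dots)}$.

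Let $U_i$ be the image of $x_i$, and let $e_i=dx_i(1)\in\mathfrak g=\operatorname{Lie}G$. The aim of this section is the following statement.

(a) *If $m=2$, then $G$ is commutative. If $m\ge3$, then $m\in\{3,4,6\}$, and the relations $(*)$ hold for some $\tau\in\Omega$, with $(i,j)$ equal to $(1,2)$ or $(2,1)$.*

The group $G$ is generated by $U_1,U_2$. It therefore has no nontrivial abelian variety as a quotient, and so it is affine. Each $x_i$ is a closed immersion, and each $\operatorname{ad}e_i$ is nilpotent. The vectors $e_1,e_2$ are linearly independent. They generate $\mathfrak g$, since in characteristic zero the Lie algebra of a group generated by closed connected subgroups is generated by their Lie algebras [Bo, §7].

For $\{i,j\}=\{1,2\}$, let $d_i$ be the largest integer $d\ge0$ such that $(\operatorname{ad}e_i)^de_j\notin\Omega e_i$. If $m=2$, the vanishing of the traces of $\operatorname{ad}e_1$ and $\operatorname{ad}e_2$ gives $[e_1,e_2]=0$. If $d_i=0$, the nilpotence of $\operatorname{ad}e_j$ gives $[e_i,e_j]=0$, so that $m=2$. From now on $m\ge3$, and hence $d_1,d_2\ge1$.

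For an alternating word $\mathbf j$ of length $l\le m$, let $Z_{\mathbf j}$ be the closure of the image of $\pi_{\mathbf j}$. Complete $\mathbf j$ to a word of length $m$ and fix general values of the added coordinates. We see that $\pi_{\mathbf j}$ is injective on a dense open set. Hence:

(b) *$\pi_{\mathbf j}:\mathbf A^l\to Z_{\mathbf j}$ is birational.*

**4.2.** The product $x_i(t)x_j(\epsilon)x_i(t')$ is constant on each line $\epsilon=0$, $t+t'=c$. We now enlarge $\mathbf A^3$ so that these lines become complete curves.

Put $d=d_i$. By Chevalley's theorem, and since $U_i$ has no nontrivial characters, there is a finite dimensional $G$-module $V$ with a vector $v$ whose stabilizer is $U_i$.

Suppose that $v'\in V$ and $e_i^rv'=0$ with $r\ge1$. Then
$$e_i^{r+d}e_jv'=\sum_s\binom{r+d}{s}\big((\operatorname{ad}e_i)^se_j\big)\,e_i^{r+d-s}v'=0.$$
Indeed, the terms with $s\le d$ contain $e_i^rv'$, the term with $s=d+1$ is a multiple of $e_i\cdot e_i^{r-1}v'$, and the later terms vanish. By induction, $e_i^re_j^sv=0$ for $r>ds$. Hence the polynomial map
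$$\rho(t,\epsilon)=x_i(t)x_j(\epsilon)v$$
involves only monomials $t^r\epsilon^s$ with $r\le ds$.

Let $L$ be the total space of $\mathcal O(-d)$ on $\mathbf P^1$, with coordinate charts $(t,\epsilon)$ and $(t^{-1},t^d\epsilon)$. Then $\rho$ extends to a morphism $L\to\overline{Gv}$ which sends the zero section to $v$.

At a point $t\ne\infty$ of the zero section, the derivative of $\rho$ along the fibre is $x_i(t)e_jv$. At $t=\infty$ it is $((\operatorname{ad}e_i)^de_j)v/d!$. None of these vectors is zero, so:

(a) *In a neighbourhood of the zero section, $\rho^{-1}(v)$ coincides with the zero section.*

Let
$$M=\{(\xi,g)\in L\times G;\ \rho(\xi)=gv\}.$$
This is a principal $U_i$-bundle over the open subset $\rho^{-1}(Gv)$ of $L$, so it is a smooth irreducible threefold. We identify its open subset $t\ne\infty$ with $\mathbf A^3$ by $g=x_i(t)x_j(\epsilon)x_i(t')$. Over the zero section, $M$ is $\mathbf P^1\times U_i$.

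The translations $t\mapsto t+s$ extend to $L$. Hence $U_i$ acts on $M$ on both sides, compatibly with the projection to $G$. We shall also need:

(b) *The closure in $M$ of the plane $t'=0$ does not meet $t=\infty$.*

Indeed, $\epsilon$ is a regular function on $L$, and on this plane $x_i(t)=g\,x_j(-\epsilon)$. Since $x_i$ is a closed immersion, $t$ is a regular function on the closure.

**4.3.** Let $\mathbf j=(j_1,\dots,j_l)$ be an alternating word with $3\le l\le m$, and fix $k$ with $1<k<l$. Form $M$ for the letters in positions $k-1,k,k+1$, and put
$$Y=\mathbf A^{k-2}\times M\times\mathbf A^{l-k-1}.$$
This smooth variety contains $\mathbf A^l$ as a dense open subset, and $\pi_{\mathbf j}$ extends to a birational morphism $\pi:Y\to Z_{\mathbf j}$. Let $D_r$ be the closure in $Y$ of the hyperplane $a_r=0$.

For $z\in\Omega^{l-2}$ define
$$C_z=\{(z_1,\dots,z_{k-2})\}\times\big(\mathbf P^1\times\{x_{j_{k-1}}(z_{k-1})\}\big)\times\{(z_k,\dots,z_{l-2})\}\subset Y.$$
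The map $\pi$ contracts $C_z$ to the point $g_z=\pi_{(j_1,\dots,j_{l-2})}(z)$.

Fix a countable algebraically closed subfield $\Omega_0\subset\Omega$ over which all the preceding data, apart from $z$, are defined. Call a tuple *generic* if its entries are algebraically independent over $\Omega_0$. We show:

(a) *Let $z$ be generic. An irreducible curve $\Gamma\subset\pi^{-1}(g_z)$ which meets $C_z$ is contained in some $D_r$.*

We argue by induction on $l$. For $l=3$ this follows from 4.2(a). Let $l>3$. At least one end letter of $\mathbf j$ lies outside positions $k-1,k,k+1$. We treat the case of the last letter; the other case is the same with left and right interchanged.

Write $Y=Y'\times\mathbf A^1$, where $Y'$ belongs to $\mathbf j'=(j_1,\dots,j_{l-1})$, and let $\pi':Y'\to Z_{\mathbf j'}$ be its product map.

Suppose first that $a_l$ is constant on $\Gamma$. Its value is $z_{l-2}$, since $\Gamma$ meets $C_z$. Put $z'=(z_1,\dots,z_{l-3})$. Then $\Gamma$ is identified with a curve in $\pi'^{-1}(g_{z'})$ which meets $C_{z'}$, and the induction hypothesis applies.

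Suppose next that $a_l$ is not constant on $\Gamma$. Take a point $(y,a)\in\Gamma$ with $a$ transcendental over $\Omega_0(z)$; such points are dense in $\Gamma$. Since $j_l=j_{l-2}$, we have
$$\pi'(y)=g_z\,x_{j_l}(-a)=g_{\tilde z},\qquad\tilde z=(z_1,\dots,z_{l-3},z_{l-2}-a).$$
The tuple $\tilde z$ is generic. Choose $s$ so that $(\tilde z,s)$ is generic. The points $y\cdot x_{j_{l-1}}(s)$ and $(\tilde z,s)$ of $Y'$ have the same image under $\pi'$, and this image is a generic point of $Z_{\mathbf j'}$.

As $\pi'$ is birational and $Y'$ is irreducible, the two points coincide. Hence $y=(\tilde z,0)$, and so $\Gamma\subset D_{l-1}$. This proves (a).

**4.4.** Now take an alternating word $\mathbf i=(i_1,\dots,i_m)$. Let $Z=Z_{(i_2,\dots,i_m)}$, a prime divisor of $G$. Let $Z'=Z_{(i_1,\dots,i_{m-2})}=Z_{(i_3,\dots,i_m)}$, a subvariety of $Z$ of dimension $m-2$. Let $p_r$ be the multiplicity of the hyperplane $a_r=0$ in $\pi_{\mathbf i}^*Z$.

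For a birational morphism of smooth varieties, at most one prime divisor of the source dominates a given prime divisor of the target, and it occurs in the inverse image with multiplicity one. The hyperplane $a_1=0$ dominates $Z$. The hyperplane $a_m=0$ dominates a divisor, which must then differ from $Z$. The other coordinate hyperplanes map into $Z'$. Thus:

(a) $p_1=1$, $\ p_m=0$, and $p_r\ge1$ for $1<r<m$.

We show:

(b) *$p_{k-1}+p_{k+1}=d_{i_{k+1}}\,p_k$ for $1<k<m$.*

Form $Y$ for $\mathbf i$ and $k$, and take $z$ generic. We claim that a component $D$ of $\pi^*Z$ other than the $D_r$ does not meet $C_z$.

Suppose that it does. The closure of $\pi(D)$ is defined over $\Omega_0$ and contains $g_z$, so it contains $Z'$. It is an irreducible subvariety of $Z$, and it differs from $Z$ because $D\ne D_1$. Hence it equals $Z'$.

Since $\dim D=m-1$, there is an irreducible curve $\Gamma\subset D\cap\pi^{-1}(g_z)$ through a point of $C_z$. By 4.3(a), $\Gamma\subset D\cap D_r$ for some $r$. But $D\cap D_r$ has dimension at most $m-2$, so its fibre over the generic point $g_z$ of $Z'$ is finite. This contradiction proves the claim.

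As $\pi$ contracts the complete curve $C_z$, we obtain
$$0=\pi^*Z\cdot C_z=\sum_rp_r\,(D_r\cdot C_z).$$
If $|r-k|>1$, then $D_r$ does not meet $C_z$. The divisors $D_{k-1}$ and $D_{k+1}$ meet $C_z$ transversally at $t=0$ and $t=z_{k-1}$ respectively, and by 4.2(b) there is no further intersection. Finally, $D_k$ is the inverse image of the zero section of $L$, onto which $C_z$ maps isomorphically. So $D_k\cdot C_z=-d_{i_{k+1}}$. This proves (b).

**4.5.** We prove 4.1(a). Number the indices so that $d_1\ge d_2$, and apply 4.4 to the word ending in $1$. Put $q_r=p_{m-r}/p_{m-1}$. Then $q_0=0$, $q_1=1$, and
$$q_{r+1}=d_1q_r-q_{r-1}\quad(r\text{ odd}),\qquad q_{r+1}=d_2q_r-q_{r-1}\quad(r\text{ even}).$$
Thus $q_1,\dots,q_{m-1}$ are positive integers. From $q_{m-1}p_{m-1}=p_1=1$ we get $q_{m-1}=1$.

Put $q'_r=q_r$ for odd $r$ and $q'_r=q_r\sqrt{d_2/d_1}$ for even $r$. Then $q'_{r+1}=\sqrt{d_1d_2}\,q'_r-q'_{r-1}$. If $d_1d_2\ge4$, it follows that $q_r\ge q'_r\ge r$, which contradicts $q_{m-1}=1$.

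Hence $d_2=1$ and $d_1=n\in\{1,2,3\}$. In these three cases the recurrence gives
$$1,1,0;\qquad1,2,1,0;\qquad1,3,2,3,1,0.$$
Therefore $m=3,4,6$ respectively.

By the definition of $d_1,d_2$, there are scalars $\lambda_1,\lambda_2$ with
$$(\operatorname{ad}e_1)^{n+1}e_2=\lambda_1e_1,\qquad(\operatorname{ad}e_2)^2e_1=\lambda_2e_2.$$
If $n=1$, put $h=[e_1,e_2]\ne0$. The Jacobi identity gives $0=[h,h]=(\lambda_1-\lambda_2)h$, so $\lambda_1=\lambda_2$.

Let $n\ge2$ and suppose that $\lambda_1\ne0$. Then there is an $h\in[e_1,\mathfrak g]$ with $[h,e_1]=2e_1$. By Morozov's lemma, valid in any finite dimensional Lie algebra of characteristic zero [B, §11], the pair $e_1,h$ extends to an $\mathfrak{sl}_2$-triple. Now $e_1$ is a highest weight vector of weight $2$, so it is not in the image of $(\operatorname{ad}e_1)^3$. This is a contradiction. Hence $\lambda_1=0$.

Setting $\tau=-\lambda_2/(2n)$ completes the proof of 4.1(a).

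## 5. The classification

**5.1.** We keep the field $\Omega$ of §4. We show:

(a) *For $m\in\{3,4,6\}$ and $\tau\in\Omega$, there is an $m$-triple $(G_m^\tau,x_i,x_j)$ which has transition map $R_m^\tau$ and satisfies $(*)$.*

By rescaling we may assume that $\tau$ is $0$ or $1$. Apply 3.2(a) to the simply laced system of 2.2 over $\mathbf Q_{>0}$, and extend scalars to $\Omega$. Define $x_i,x_j$ by 2.2(a), and let $G_m^\tau$ be the closed subgroup that they generate.

By 3.2(a), both alternating product maps are injective on a Zariski neighbourhood of $(1,\dots,1)$. They are related by $R_m^\tau$, so their images have the same closure. This closure is stable under left multiplication by both $x_i$ and $x_j$, so it is $G_m^\tau$. Thus we have an $m$-triple with the required transition map.

For adjacent vertices $p,q$, differentiate the braid relation for $\dot x_p(a)\dot x_q(b)\dot x_p(c)$ at $b=0$. This gives
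$$\operatorname{Ad}\dot x_p(a)\,\dot e_q=\frac c{a+c}\,\dot e_q+\tau ac\,\dot e_p+\frac a{a+c}\operatorname{Ad}\dot x_p(a+c)\,\dot e_q.$$
The terms of degree two in $a,c$ give $(\operatorname{ad}\dot e_p)^2\dot e_q=-2\tau\dot e_p$.

Now $e_i=\dot e_1+\dots+\dot e_n$ and $e_j=\dot e_0$, so the first relation of $(*)$ follows. So does the second when $n=1$. Let $n\ge2$. A monomial of degree $n+1$ in the commuting operators $\operatorname{ad}\dot e_1,\dots,\operatorname{ad}\dot e_n$ contains a square and at least one further factor. It therefore kills $\dot e_0$. This proves (a).

**5.2.** Consider a Lie algebra generated by elements satisfying the relations in 0.3(c), and filter it by the length of brackets. The associated graded algebra is generated by elements satisfying Serre's relations. By Serre's theorem:

(a) *Such a Lie algebra has dimension at most $|w_I|$.*

We show:

(b) *Two $m$-triples which satisfy the same relations $(*)$ are isomorphic. So are two $m$-triples with the same transition map.*

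Let $(G,x_1,x_2)$ and $(G',x'_1,x'_2)$ satisfy the same relations. Let $H\subset G\times G'$ be generated by the two subgroups $t\mapsto(x_i(t),x'_i(t))$. By (a), $\dim H\le m$.

The product map $\mathbf A^m\to H$ becomes birational after projection to $G$. Hence it is dominant, and the projection $H\to G$ is birational. Being a homomorphism, this projection is an isomorphism. The same holds for $H\to G'$, which proves the first assertion.

If the transition maps agree, the birational map $\pi'_{\mathbf i}\pi_{\mathbf i}^{-1}$ is the same for both words. It therefore intertwines left multiplication by $x_i$ with left multiplication by $x'_i$, for $i=1,2$. So it is a rational homomorphism, and the second assertion follows.

In particular, $R_m^\tau$ determines $\tau$. For $m=4,6$ it also determines the order of the two indices, since $d_i=n\ne1=d_j$.

**5.3.** We prove the "only if" part of 0.3(b). Let $R$ be birational and cellular, and let $m=m_{ij}<\infty$. Apply 3.2(a) to the restriction of $R$ to $\{i,j\}$, and extend scalars to a field $\Omega\supset\mathbf k$ as in §4. We obtain an $m$-triple with transition map $R_{ij}$.

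If $m=2$, the group is commutative by 4.1(a), so $R_{ij}(a,b)=(b,a)$. Otherwise $m\in\{3,4,6\}$, and $(*)$ holds after possibly interchanging $i,j$. We have $\tau\in\mathbf k$, because $e_i,e_j$ are defined over $\mathbf k$. By 5.1(a) and 5.2(b), $R_{ij}=R_m^\tau$. Thus $R$ is standard, and its parameters are unique by 5.2.

We prove 0.3(c). Take $G$ from 3.2(a). As in 5.1, the subgroup generated by $x_i,x_j$ gives an $m_{ij}$-triple with transition map $R_{ij}$. By 4.1(a), 5.1(a) and 5.2(b), the $e_i$ satisfy the stated relations. They generate $\operatorname{Lie}G$, which has dimension $|w_I|$. By 5.2(a), the relations are defining relations.

**5.4.** To complete 0.3(b), we must exclude $\tau<0$ when $K=\mathbf R_{>0}$. Suppose that $R_m^\tau$ with $\tau<0$ defines a birational braid system of rank two on $K$.

The computation in 2.1 shows that the $2\times2$ matrices $\dot x_p(a)=1+aE_{1,2}$ $(p\ge1)$ and $\dot x_0(b)=1+\tau bE_{2,1}$ satisfy the unfolded relations. Hence
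$$x_i(a)\mapsto\begin{pmatrix}1&na\\0&1\end{pmatrix},\qquad x_j(b)\mapsto\begin{pmatrix}1&0\\\tau b&1\end{pmatrix}$$
is a representation of $\mathfrak U$. These two one-parameter groups act on the circle of rays in $\mathbf R^2$. Lift their actions to its universal cover $\mathbf R$.

The lifts of the two sides of the braid relation differ by a deck transformation, which is constant because $K^m$ is connected. By 2.4(b), $R_m^\tau(sa)\to0$ as $s\to0$, so this deck transformation is trivial. Thus $\mathfrak U$ acts on $\mathbf R$.

Each generator moves points by less than a half turn. Every element of $\mathfrak U$ is a product of at most $m$ generators, so all displacements are bounded. On the other hand, if $n\tau ab=-1$, the matrix of $x_i(a)x_j(b)$ has trace $1$ and fixes no ray. Its lift has no fixed point, so its powers move points arbitrarily far. This contradiction completes the proof of 0.3(b).

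**5.5.** The following example shows that the rationality of both $R_{ij}$ and $R_{ji}$ is needed. Let $P$ be the space of real polynomials of degree at most $3$. Form the group $\mathbf R\ltimes P^*$, where $\mathbf R$ acts by translation. Let $x_1(a)$ be translation by $a$, and let $x_2(b)$ be the mass $b$ at $0$.

Consider products with positive parameters and total translation $\ell$. The word $(1,2,1,2,1)$ gives the measures with two atoms in $(0,\ell)$. The word $(2,1,2,1,2)$ gives the measures with atoms at $0$, at $\ell$ and at one interior point. By the theorem on principal representations [KS, Ch. II], each family parametrizes bijectively the interior of the cone in $P^*$ of positive measures on $[0,\ell]$. These are the Gauss and Lobatto quadrature rules.

By 1.1(b) we obtain a cellular system with $m_{12}=5$. For $\mu\in P^*$, the interior Lobatto node is $\mu(y^2(\ell-y))/\mu(y(\ell-y))$, and the masses then satisfy linear equations. So $R_{12}$ is rational and regular on $\mathbf R_{>0}^5$.

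## 6. The monoid $\mathfrak G$

**6.1.** Let $K\subset\mathbf k$, let $R$ be a birational braid system, and let $(c_{ij})$ be an integer matrix with $c_{ii}=2$. Let $T$ be the group $K^I$, with coordinate homomorphisms $h_i:K\to T$, and put $\alpha_j(t)=\prod_it_i^{c_{ij}}$. Let $\mathfrak F$ be the monoid generated by $T$ and by symbols $x_i(a),y_i(a)$, with relations
$$t\,x_i(a)=x_i(\alpha_i(t)a)\,t,\qquad y_i(c)\,t=t\,y_i(\alpha_i(t)c),$$
$$y_j(c)x_i(a)=x_i(a)y_j(c)\quad(i\ne j),$$
$$y_i(c)x_i(a)=x_i(a/\delta)\,h_i(1/\delta)\,y_i(c/\delta),\qquad\delta=1+ac.$$
Let $\mathfrak G$ be the quotient of $\mathfrak F$ obtained by imposing the relations of $\mathfrak U$ on the $x_i$ and on the $y_i$. For a Cartan matrix and Lusztig's maps, this is an equivalent form of the presentation in [L19, 2.10].

There are obvious homomorphisms $x,y:\mathfrak U\to\mathfrak G$. We call $\mathfrak G$ *triangular* if $R$ is cellular and
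$$\mathfrak U\times T\times\mathfrak U\to\mathfrak G,\qquad(u,t,u')\mapsto x(u)\,t\,y(u'),$$
is bijective. This is the cell decomposition of [L19, 2.13(b)].

**6.2.** We prove the "only if" part of 0.3(d). Let $\mathfrak G$ be triangular. By 0.3(b), $R$ is standard. Fix $J=\{i,j\}$ with $m_{ij}<\infty$.

When $y_j(c)$ is moved to the right through a word in the $x$'s, the resulting factor in $T$ is $h_j((1+c\sigma)^{-1})$, where $\sigma$ is the sum of the parameters of the letters $j$. Hence $R_{ij}$ preserves $\sigma$.

So $\sigma$ defines a homomorphism to $\mathbf G_a$ from the group attached to $J$ in 3.2. Its differential kills commutators and does not kill $e_j$. The same holds with $i$ in place of $j$. By $(*)$, we get $\tau_{ij}=0$ if $m_{ij}\ge3$.

The generators indexed by $J$ act on $\mathfrak U_{w_J}$ by the rule $g\,x(u)\in x(g\cdot u)\,T\,y(\mathfrak U)$. In coordinates these actions extend to rational actions of $\mathbf G_a$ and $\mathbf G_m$. Differentiating the relations of $\mathfrak F$, we obtain rational vector fields with
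$$[e_i,f_i]=H_i,\quad[H_i,e_i]=2e_i,\quad[H_i,e_j]=c_{ij}e_j,\quad[f_i,e_j]=0.$$
Here signs are chosen so that $e_i,e_j$ are identified with the generators of the Lie algebra attached to $J$. These relations imply
$$(\operatorname{ad}f_i)(\operatorname{ad}e_i)^{d+1}e_j=-(d+1)(c_{ij}+d)(\operatorname{ad}e_i)^de_j.$$
Take $d=d_i$ as in 4.1. The left side is zero and $(\operatorname{ad}e_i)^de_j\ne0$, so $c_{ij}=-d_i$. Similarly $c_{ji}=-d_j$. This is the Cartan matrix for which $R_{ij}$ is Lusztig's map.

**6.3.** We prove the "if" part of 0.3(d). Read the relations of $\mathfrak F$ from left to right as rewriting rules, together with multiplication in $T$. The rewriting terminates. The only overlap which needs a computation is $y_i(c)\,t\,x_i(a)$, and both reductions give
$$x_i(\alpha a/\delta)\,t\,h_i(1/\delta)\,y_i(\alpha c/\delta),\qquad\alpha=\alpha_i(t),\quad\delta=1+\alpha ac.$$
Hence every element of $\mathfrak F$ is uniquely of the form $\xi t\eta$, with $\xi$ a word in the $x$'s and $\eta$ a word in the $y$'s.

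Call two such elements equivalent if they have the same $t$, their words $\xi$ have the same image in $\mathfrak U$, and their words $\eta$ have the same image in $\mathfrak U$. It is enough to show that multiplication by a generator on either side preserves this equivalence. The equivalence is then the congruence which defines $\mathfrak G$.

Moving an element of $T$ through a word rescales its parameters. This preserves the relations of $\mathfrak U$ by 2.4(a), since all $\tau_{ij}$ are zero.

Next, move $y_k(c)$ through the two sides of a defining relation among the $x$'s. If the letter $k$ does not occur in the relation, nothing changes. If it does occur, the computation takes place in a monoid of finite type and of rank at most two, and the two results are equivalent by [L19, 2.13(b)]. The same argument applies when $x_k(a)$ is moved through a relation among the $y$'s.

For two elements which differ by one defining relation, multiplication by a generator consists of these steps and of steps which are identical for both. So it preserves the equivalence. Finally, $R$ is cellular by 0.3(a). This proves 0.3(d).
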